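# A short proof of the global Sutherland–Ruijsenaars duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fehér and Ayadi proved that the Kazhdan–Kostant–Sternberg reduction of $T^*\mathrm U(n)$ has an explicit global cross-section, symplectomorphic to $\mathbb C^{n-1}\times\mathbb C^\times$. This underlies their derivation of Ruijsenaars' three dualities for the trigonometric Sutherland system. We give a short proof by elementary linear algebra. In an ordered eigenbasis of the Hermitian Lax matrix, the superdiagonal entries of the unitary Lax matrix never vanish. Normalizing their phases fixes the gauge on the whole constraint surface at once. The explicit formulas then follow from the constraint, and they need neither verification nor extension to the boundary.

## 1. Known results and what is new

Kazhdan, Kostant and Sternberg [KKS] obtained the Sutherland system by symplectic reduction. Ruijsenaars [R] constructed its global action-angle map by direct methods. He treated three versions of the phase space and identified the dual systems as completed rational Ruijsenaars–Schneider systems. Fehér and Ayadi [FA] derived these dualities by reduction. Their main theorem, [FA, Theorem 3.12], gives a global cross-section adapted to the dual system.

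The proof in [FA] is the simplest proof of the global statement known to me. It writes down the dual Lax matrix, proves it unitary with Cauchy's determinant, and checks the constraint with summation identities. This gives a cross-section over a dense open set, which is then gauge-transformed and extended entry by entry.

More recently, Liashyk, Ma, Reshetikhin and Sechin [LMRS] constructed action-angle coordinates stratum by stratum for $\mathrm{SU}(n)$. They also use Cauchy's determinant, and a connectedness argument from [FA]. For a compact relative of the system, Fehér and Klimčík [FK2] identify the reduced space using Delzant's classification theorem.

**What is new here is the proof.** We show directly from the constraint that one gauge condition can be imposed everywhere. We then obtain existence from the spectral theorem and read off the formulas afterwards. The resulting cross-section, symplectic form and covering maps are exactly those of [FA].

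| Step | In [FA] | Here |
|---|---|---|
| Spectral gaps | Sign analysis referred to [FK1], an explicit solution, and connectedness via the Sutherland model | A dimension count |
| The dual Lax matrix is unitary and solves the constraint | Cauchy's determinant and summation identities | True by construction |
| Global cross-section | Partial section, change of gauge, entrywise extension, second injectivity proof | One gauge, valid everywhere |
| $\mathrm{SU}(n)$ version | Modified construction, proof omitted | Restriction to a graph |

Several ingredients have precedents. Lemma 1 is a case of the classical formula for rank-one perturbations (see [GE]), and it is also used in [FA]. The identities in Lemma 2(ii) and (iii) appear in [LMRS, §3]. The signs that define our gauge are observed in [FA] as consequences of the final formulas. The idea of proving the gap inequality variationally, and then normalizing consecutive eigenvectors by a nonvanishing overlap, comes from the work of Gérard and Kappeler on the Benjamin–Ono equation [GK, §2].

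All the ingredients we need are proved below. Beyond linear algebra and calculus we use only the standard reduction theorem, stated in §2.

## 2. The theorem

Fix $n\ge2$. As in [FA, Theorem 3.12], let $x>0$; negative $x$ is treated in §6. Put
$$M=\mathrm U(n)\times\mathfrak u(n)\times\mathcal O=\{(g,J,\xi)\},\qquad \mathcal O=\{ix(1-vv^*):v\in\mathbb C^n,\ |v|^2=n\},$$
with symplectic form
$$\Omega=-d\operatorname{tr}(J\,dg\,g^{-1})+ix\,dv^*\wedge dv .$$
The group $\bar G=\mathrm U(n)/\mathrm U(1)$ acts by conjugation, with moment map $\Phi=J-g^{-1}Jg+\xi$. Let $M_0=\Phi^{-1}(0)$ and $X=M_0/\bar G$.

We use the reduction theorem [MW] in the following form. Suppose a compact group $K$ acts on a symplectic manifold $N$ with an equivariant moment map, and acts freely on the zero level. Then the zero level is a submanifold, and its quotient is a symplectic manifold of dimension $\dim N-2\dim K$. The reduced form pulls back to the restriction of the original form.

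We also use a consequence of the inverse function theorem:

$(*)$ *A smooth bijection between symplectic manifolds of equal dimension that preserves the forms is a symplectomorphism.*

**The constraint.** Set $U=g^{-1}$ and $A=iJ$. Then $\Phi=0$ reads
$$U(A+x)U^*=A+x\,vv^*. \tag{1}$$
A *solution* is a triple $(U,A,v)$ satisfying (1), with $U$ unitary, $A$ Hermitian and $v\in\mathbb C^n$. The trace of (1) forces $|v|^2=n$.

An element $y\in\mathrm U(n)$ sends a solution to $(yUy^*,yAy^*,yv)$. Since $\xi$ determines $v$ up to a phase, $X$ is the set of $\mathrm U(n)$-orbits of solutions. In these variables $\Omega=d\theta$, where
$$\theta=\operatorname{Im}\big(\operatorname{tr}(AU^*dU)-x\,v^*dv\big). \tag{2}$$

**The dual phase space.** Let
$$\hat P_c=\mathbb C^{n-1}\times\mathbb C^\times=\{(z,Z)\},\qquad \hat\omega_c=\sum_{a=1}^{n-1}i\,dz_a\wedge d\bar z_a+\frac{i\,dZ\wedge d\bar Z}{2|Z|^2}.$$
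Given $(z,Z)$, put $z_0=Z/|Z|$ and $z_n=1$, and define $\lambda\in\mathbb R^n$ by
$$\lambda_1=-\log|Z|,\qquad \lambda_a-\lambda_{a+1}=x+|z_a|^2\quad(1\le a<n). \tag{3}$$

For any $\lambda$ with all $\lambda_a-\lambda_{a+1}\ge x$, define $\alpha_a,\beta_b>0$ by
$$\alpha_a^2=\frac{\prod_{k\ne a,a+1}(\lambda_a-\lambda_k-x)}{\prod_{k\ne a}(\lambda_a-\lambda_k)},\qquad 
\beta_b^2=\frac{\prod_{k\ne b,b-1}(\lambda_k-\lambda_b-x)}{\prod_{k\ne b}(\lambda_k-\lambda_b)}, \tag{4}$$
where $a,b,k\in\{1,\dots,n\}$. Both ratios are positive. Indeed, each factor of a numerator is nonzero and has the sign of the denominator factor with the same $k$. The unmatched denominator factor, if there is one, is positive.

Define $\sigma(z,Z)=(U,A,v)$ by
$$A=\operatorname{diag}(\lambda),\qquad v_a=\alpha_az_a,\qquad
U_{ab}=\begin{cases}-x\,\alpha_a\beta_b,&b=a+1,\\[4pt] \dfrac{x\,\alpha_a\beta_b\,z_a\bar z_{b-1}}{\lambda_b-\lambda_a+x},&b\ne a+1.\end{cases} \tag{5}$$
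For $b\neq a+1$ we have $|\lambda_b-\lambda_a+x|\ge x$. Hence $\sigma$ is smooth on all of $\hat P_c$.

**Theorem** ([FA, Theorem 3.12]). *The group $\bar G$ acts freely on $M_0$. Each $\sigma(z,Z)$ is a solution, and each orbit of solutions contains $\sigma(z,Z)$ for exactly one $(z,Z)\in\hat P_c$. Moreover $\sigma^*\Omega=\hat\omega_c$. Thus $\sigma$ defines a smooth global cross-section in $M_0$ and induces a symplectomorphism $\hat P_c\to X$.*

We check in §4 that $\sigma$ is the map called $\hat{\mathcal I}$ in [FA].

## 3. Proof of the theorem

**Lemma 1.** *Let $A=\operatorname{diag}(\lambda)$ have distinct real entries, let $\kappa\ne0$ be real, and let $v\in\mathbb C^n$. Then $A+\kappa vv^*$ is unitarily conjugate to $A+\kappa$ if and only if*
$$|v_a|^2=\prod_{k\ne a}\frac{\lambda_a-\lambda_k-\kappa}{\lambda_a-\lambda_k}\qquad\text{for all }a.$$

*Proof.* By the spectral theorem, the two matrices are unitarily conjugate exactly when their characteristic polynomials
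$$\prod_k(t-\lambda_k)-\kappa\sum_j|v_j|^2\prod_{k\ne j}(t-\lambda_k)\qquad\text{and}\qquad\prod_k(t-\lambda_k-\kappa)$$
coincide. Both are monic of degree $n$, so they coincide exactly when they agree at the $n$ points $t=\lambda_a$. This is the stated condition. ∎

**Lemma 2.** *Let $(U,A,v)$ be a solution with $A=\operatorname{diag}(\lambda)$ and $\lambda_1\ge\dots\ge\lambda_n$. Put $u=U^*v$. Put $\gamma_a=\lambda_a-\lambda_{a+1}-x$ for $1\le a<n$, and $\gamma_0=\gamma_n=1$. Then:*

(i) $\gamma_a\ge0$;

(ii) $|v_a|=\alpha_a\sqrt{\gamma_a}$ and $|u_b|=\beta_b\sqrt{\gamma_{b-1}}$;

(iii) $(\lambda_b-\lambda_a+x)\,U_{ab}=x\,v_a\bar u_b$;

(iv) $|U_{a,a+1}|=x\,\alpha_a\beta_{a+1}$ for $1\le a<n$.

*In particular $v_n$, $u_1$ and all the $U_{a,a+1}$ are nonzero.*

*Proof.* (i) Let $1\le a<n$. The span of the first $a+1$ columns of $U$ contains a unit vector $f$ satisfying the $a$ linear conditions $f_1=\dots=f_{a-1}=0$ and $v^*f=0$. By (1),
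$$\lambda_{a+1}+x\le f^*U(A+x)U^*f=f^*Af\le\lambda_a .$$

(ii) Apply Lemma 1 with $\kappa=x$ to (1). Then apply it with $\kappa=-x$ to the equivalent equation $U^*(A-x)U=A-x\,uu^*$.

(iii) Multiply (1) on the right by $U$ and take the $(a,b)$ entry.

(iv) If $\gamma_a>0$, this follows from (ii) and (iii) with $b=a+1$. Suppose $\gamma_a=0$. Then $v_a=0$, so by (iii) all other entries in row $a$ of $U$ vanish. Hence $|U_{a,a+1}|=1$. Substituting $\lambda_a-x=\lambda_{a+1}$ in (4) gives
$$x\alpha_a^2=\prod_{k\ne a,a+1}\frac{\lambda_{a+1}-\lambda_k}{\lambda_a-\lambda_k}=\frac1{x\beta_{a+1}^2},$$
so $x\alpha_a\beta_{a+1}=1$ as well. ∎

Call a solution *normal* if $A$ is diagonal with decreasing entries and
$$U_{12}<0,\quad\dots,\quad U_{n-1,n}<0,\qquad v_n>0 .$$

**Step 1. Each solution is made normal by exactly one $y\in\mathrm U(n)$.**

Diagonalize $A$ with its eigenvalues in decreasing order. They are distinct by (i), so the remaining freedom is $y=\operatorname{diag}(t_1,\dots,t_n)$. This multiplies $v_n$ by $t_n$, and $U_{a,a+1}$ by $t_a/t_{a+1}$. These entries are nonzero, so normality determines $t_n,t_{n-1},\dots,t_1$ in turn.

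In particular $\mathrm U(n)$ acts freely on solutions. If $y$ fixes a point of $M_0$, then a scalar multiple of $y$ fixes a solution, so $y$ is scalar. Thus $\bar G$ acts freely on $M_0$, and $X$ is a symplectic manifold of dimension $2n$.

**Step 2. Every normal solution has the form (5).**

Assign to a normal solution the coordinates
$$z_a=v_a/\alpha_a\quad(1\le a<n),\qquad Z=e^{-\lambda_1}u_1/\beta_1. \tag{6}$$
By (ii), the relations (3) hold, $v_n=\alpha_nz_n$, and $u_1=\beta_1z_0$. By (iv), $U_{a,a+1}=-x\alpha_a\beta_{a+1}$. So (iii) with $b=a+1$ becomes
$$\beta_{a+1}|z_a|^2=z_a\bar u_{a+1}.$$
This gives $u_{a+1}=\beta_{a+1}z_a$ when $z_a\ne0$. When $z_a=0$ the same equality holds by (ii). Therefore $v_a=\alpha_az_a$ and $u_b=\beta_bz_{b-1}$ for all $a,b$. Now (iii) gives the remaining entries in (5).

**Step 3. Every $(z,Z)$ occurs.**

Given $(z,Z)$, define $A$ and $v$ by (5). By (3) and (4), they satisfy the condition of Lemma 1 with $\kappa=x$. Hence some unitary $U$ satisfies (1).

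Multiplying the columns of $U$ by phases preserves (1). By Lemma 2, we can choose the phases of columns $2,\dots,n$ so that all $U_{a,a+1}<0$, and the phase of column $1$ so that $u_1=\beta_1z_0$. The result is a normal solution with coordinates $(z,Z)$. By Step 2 it equals $\sigma(z,Z)$.

So $\sigma$ is a bijection from $\hat P_c$ onto the normal solutions, with inverse (6). By Step 1 it induces a smooth bijection $\hat P_c\to X$.

**Step 4. The symplectic form.**

Write $z_a=|z_a|e^{i\phi_a}$ for $0\le a\le n$, with $\phi_n=0$. By (5),
$$v_a=e^{i\phi_a}|v_a|,\qquad U_{ab}=e^{i(\phi_a-\phi_{b-1})}\eta_{ab}, \tag{7}$$
where $\eta$ is the real matrix obtained from $U$ by replacing every $z_a$ with $|z_a|$. On the dense open set where all $z_a\ne0$, formula (2) therefore gives
$$\sigma^*\theta=\sum_{a,b}\lambda_b|U_{ab}|^2\,(d\phi_a-d\phi_{b-1})-x\sum_a|v_a|^2d\phi_a .$$
The diagonal of (1) says that $\sum_b\lambda_b|U_{ab}|^2-x|v_a|^2=\lambda_a-x$. Also $\sum_a|U_{ab}|^2=1$. Hence
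$$\sigma^*\theta=\sum_{a=1}^n(\lambda_a-x)\,d\phi_a-\sum_{b=1}^n\lambda_b\,d\phi_{b-1}
=\sum_{a=1}^{n-1}|z_a|^2d\phi_a+\log|Z|\,d\phi_0. \tag{8}$$
The differential of the right side is $\hat\omega_c$. The smooth forms $\sigma^*\Omega$ and $\hat\omega_c$ thus agree on a dense set, and hence everywhere. By $(*)$ the theorem follows. ∎

## 4. The duality

For completeness we now deduce the dualities and coverings of [FA].

### The dual Lax matrix

On the dense set where all $z_a\neq0$, put $\hat p_a=\lambda_a$ and $\hat q_a=\phi_a-\phi_{a-1}$. Equivalently, $\phi_a=-\sum_{k>a}\hat q_k$. The variables $(e^{i\hat q},\hat p)$ identify this set with
$$\mathbb T^n\times\{\hat p\in\mathbb R^n:\hat p_a-\hat p_{a+1}>x\text{ for all }a<n\}.$$
The middle expression in (8) shows that $\hat\omega_c=\sum_a d\hat p_a\wedge d\hat q_a$ there.

Put
$$V_a^\pm=\prod_{k\ne a}\Big(1\mp\frac{x}{\hat p_a-\hat p_k}\Big)^{1/2},\qquad T=\operatorname{diag}(e^{i\phi_1},\dots,e^{i\phi_n}).$$
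Then $V_a^+=\alpha_a|z_a|$ and $V_b^-=\beta_b|z_{b-1}|$, so (7) reads
$$v=TV^+,\qquad U=T\,(\eta\,e^{i\hat q})\,T^{-1},\qquad \eta_{ab}=\frac{x\,V_a^+V_b^-}{\hat p_b-\hat p_a+x}. \tag{9}$$
These are the formulas that define $\hat{\mathcal I}$ in [FA] on this dense set. By continuity, $\sigma=\hat{\mathcal I}$ as maps into $M_0$.

The matrix $\eta e^{i\hat q}$ is the rational Ruijsenaars–Schneider Lax matrix. The corresponding Hamiltonian is
$$\operatorname{Re}\operatorname{tr}U=\sum_a\cos\hat q_a\prod_{k\ne a}\Big(1-\frac{x^2}{(\hat p_a-\hat p_k)^2}\Big)^{1/2}.$$

### The Sutherland model

Let $P$ be the space of pairs $(\tau,p)$, where $\tau=\operatorname{diag}(e^{iq_a})$ has distinct entries and $p\in\mathbb R^n$, taken modulo simultaneous permutations. With the form $\sum_a dp_a\wedge dq_a$, this is the phase space $T^*Q(n)$ of $n$ indistinguishable particles on the circle. The Sutherland Hamiltonian is $\frac12\operatorname{tr}L^2$, where
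$$L_{aa}=p_a,\qquad L_{ab}=\frac{x}{2i\sin\frac{q_a-q_b}2}\quad(a\ne b).$$

**Corollary 1.** *There are symplectomorphisms $P\cong X\cong\hat P_c$. If their composite $\mathcal R$ sends $[\tau,p]$ to $(z,Z)$, then $L$ has eigenvalues $-\lambda_a(z,Z)$, and $U(z,Z)$ has eigenvalues $e^{-iq_a}$.*

*Proof.* The identification $P\cong X$ is the argument of [KKS]. Diagonalize $U=\tau^{-1}$. Then (1) reads
$$(\tau_b/\tau_a-1)A_{ab}=x\,(v_a\bar v_b-\delta_{ab}).$$
The diagonal entries give $|v_a|=1$, so a diagonal $y$ makes $v=(1,\dots,1)^T$. The other entries then say that the $\tau_a$ are distinct and that $A_{ab}=x/(\tau_b/\tau_a-1)$ for $a\neq b$. The real numbers $p_a=-A_{aa}$ are free. Call this solution $F(\tau,p)$.

A unitary matrix carrying one such solution to another permutes the coordinate axes and fixes $(1,\dots,1)^T$. It is therefore a permutation matrix. Conversely, permutation matrices act by permuting the pairs $(\tau_a,p_a)$. So $F$ induces a smooth bijection $P\to X$.

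By (2), $F^*\theta=\sum_a p_a\,dq_a$, so $(*)$ applies. Finally, $L=-e^{-iq/2}Ae^{iq/2}$, and the spectra of $A$ and $U$ are constant on orbits. ∎

This is the action-angle duality: the spectral invariants of each Lax matrix depend only on the position variables of the other model. In particular, each family Poisson commutes and has complete flows. These flows are rotations of the $z_a$ and $Z$ for the Sutherland family, and translations of $p$ for the dual family.

## 5. The coverings

Consider the covering homomorphisms
$$G_2=\mathbb R\times\mathrm{SU}(n)\longrightarrow G_1=\mathrm U(1)\times\mathrm{SU}(n)\longrightarrow\mathrm U(n),$$
given by $(s,\Gamma)\mapsto(e^{is},\Gamma)$ and $(c,\Gamma)\mapsto c\Gamma$. Let $X_j$ be the reduction of $T^*G_j\times\mathcal O$ by $\bar G$ at zero.

The spaces $T^*\mathbb R$, $T^*\mathrm U(1)$ and $\mathbb C^{n-1}$ carry the forms $dw\wedge ds$, $dw\wedge dc/(ic)$ and $\sum_a i\,d\zeta_a\wedge d\bar\zeta_a$. The phase space of the relative motion is
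$$P'=T^*SQ(n)=\Big\{[\tau,p]\in P:\det\tau=1,\ \sum_a p_a=0\Big\}.$$
Put
$$\rho(\zeta)=\exp\Big(-\frac{n-1}2\,x-\sum_{a=1}^{n-1}\frac{n-a}n|\zeta_a|^2\Big).$$

**Corollary 2.** *The homomorphisms above induce symplectic coverings $X_2\to X_1\to X$. These fit into a commutative diagram whose rows are symplectomorphisms:*
$$\begin{array}{ccccc}
T^*\mathbb R\times P'&\cong&X_2&\cong&T^*\mathbb R\times\mathbb C^{n-1}\\
\downarrow&&\downarrow&&\downarrow\\
T^*\mathrm U(1)\times P'&\cong&X_1&\cong&T^*\mathrm U(1)\times\mathbb C^{n-1}\\
\downarrow&&\downarrow&&\downarrow\\
P&\cong&X&\cong&\hat P_c .
\end{array}$$
*The top two rows compose to $\mathrm{id}\times\mathcal R_0$ for a single symplectomorphism $\mathcal R_0:P'\to\mathbb C^{n-1}$. The upper vertical arrows act by $(s,w)\mapsto(e^{is},w)$ on the first factor. The lower left arrow is*
$$(c,w,[\tau,p])\mapsto[c\tau,\,p+w/n],$$
*and the lower right arrow sends $(c,w,\zeta)$ to*
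$$z_a=c^{\,n-a}\zeta_a,\qquad Z=c^ne^{w/n}\rho(\zeta). \tag{10}$$

*Proof.* We first compute $\det U$ on the cross-section. The matrix $\eta$ in (7) is the value of $U$ at $(|z_1|,\dots,|z_{n-1}|,|Z|)$, so it is real orthogonal. It is continuous on the connected space $\hat P_c$, so $\det\eta=\pm1$ is constant.

At $z=0$, the only nonzero entries of $\eta$ are the $n-1$ negative entries $\eta_{a,a+1}$ and the positive entry $\eta_{n1}$. An $n$-cycle has sign $(-1)^{n-1}$, so $\det\eta=1$. Now (7) gives $\det U=\bar z_0$, that is,
$$Z=e^{-\lambda_1}/\det U. \tag{11}$$

The space $T^*\mathrm{SU}(n)\times\mathcal O$ is the submanifold $\{\det U=1,\ \operatorname{tr}A=0\}$ of $M$, with the restricted form and moment map. Its reduction $X'$ has dimension $2n-2$ and consists of the orbits in $X$ that satisfy these two conditions.

In the model $P$, the two conditions define $P'$. In the model $\hat P_c$, by (3) and (11), they define the graph $Z=\rho(z)$. On this graph $Z$ is real, so $dZ\wedge d\bar Z=0$. Restricting $F$ and $\sigma$ and applying $(*)$ gives
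$$P'\cong X'\cong\mathbb C^{n-1}.$$
The group $\bar G$ acts trivially on the abelian factors, so $X_2=T^*\mathbb R\times X'$ and $X_1=T^*\mathrm U(1)\times X'$. This gives the rows and the upper arrows.

The cotangent lift of $G_1\to\mathrm U(n)$ is
$$(c,w,U,A,v)\mapsto(c^{-1}U,\ A-w/n,\ v).$$
It is equivariant, preserves (1), and pulls $\theta$ back to $w\,dc/(ic)+\theta$. So it induces a smooth map $X_1\to X$ that preserves the forms.

The lift sends $F(\tau,p)$ to $F(c\tau,p+w/n)$. It sends $\sigma(\zeta,\rho(\zeta))$ to a solution that is made normal by $y=\operatorname{diag}(c^{n-1},\dots,c,1)$. The $\alpha_a$ depend only on differences of the $\lambda_k$, so (6) and (11) give (10).

Finally, (10) is an $n$-fold covering. Given $(z,Z)$, the number $c$ may be any $n$-th root of $Z/|Z|$, and $\zeta$ and $w$ are then determined smoothly. The deck transformations are $(c,w,\zeta_a)\mapsto(\epsilon^{-1}c,\,w,\,\epsilon^{n-a}\zeta_a)$ with $\epsilon^n=1$. ∎

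## 6. Negative coupling

Consider the involution
$$(U,A,v)\mapsto(U',A',v')=\big(U^T,\ (UAU^*)^T,\ \bar v\big).$$
We have $U'A'U'^*=A^T$. Transposing (1) therefore shows that the involution exchanges solutions for $x$ with solutions for $-x$. It intertwines the actions of $y$ and $\bar y$. It also matches the forms (2) for $x$ and $-x$, because
$$\operatorname{tr}(A'U'^*dU')=\operatorname{tr}(AU^*dU),\qquad \operatorname{Im}(v'^*dv')=-\operatorname{Im}(v^*dv).$$

The involution preserves the spectra of $U$ and $A$ and commutes with the lift used in §5. It takes $F(\tau,p)$ for $x$ to $F(\tau,p)$ for $-x$. It therefore transports the global cross-section, the duality and the coverings to negative coupling.
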